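\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Nbar}{\overline{\mathbb{N}}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ex}{\mathsf{ex}}
\DeclareMathOperator{\rank}{\mathsf{rank}}
\DeclareMathOperator{\dist}{\mathsf{dist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Rank functions on simplices of invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Downarowicz, Gutman and Huczek proved that rank is an additive function of Young class LU on the simplex of invariant measures. We prove the converse, by means of minimal subshifts, for every simplex whose set of extreme points is $\sigma$-compact. For general simplices we strengthen their theorem by two further obstructions, and we answer both of their open questions in the negative.
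\end{abstract}

\section{Introduction}

The invariant Borel probability measures of a continuous map $T$ of a compact metric space $X$ form a metrizable Choquet simplex $\CM_T(X)$, and each numerical isomorphism invariant defines a function on this simplex. For entropy, these functions are known. Downarowicz and Serafin \cite{DS03} showed that they are exactly the nonnegative affine functions of Young class LU, that is, nondecreasing limits of upper semicontinuous functions. This paper concerns the corresponding problem for the rank of Ornstein, Rudolph and Weiss \cite{ORW82}:
\begin{itemize}
\item decide which functions on a given simplex occur as the rank function of a topological dynamical system.
\end{itemize}

Two necessary conditions appear in \cite{DGH12}. Rank is additive over ergodic components, a fact that goes back to King \cite{K88}, and it is of class LU, which is the main theorem of \cite{DGH12}. That paper ends with two questions. The first asks whether the additive extension of an LU function on the extreme points must be of class LU. The second asks whether every additive LU function is a rank function, possibly of a minimal system.

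Several realization theorems bear on the second question. Every simplex occurs in a minimal subshift \cite{D91}. If there are only countably many extreme points, then arbitrary aperiodic ergodic systems, and hence arbitrary ranks, can be prescribed on them \cite{KO06,D08}. Downarowicz, Jin, Lusky and Qiao \cite{DJLQ} allow the extreme points to form a countable union of zero-dimensional compact sets, provided that the systems prescribed on each of these sets can already be embedded in a topological system. We know of no earlier answer to either question.

\smallskip
We first sharpen the theorem of \cite{DGH12}. Class LU means that each set $\{\rank>k\}$ is a countable union of compact sets. We show that these sets can be chosen convex and at positive total variation distance from $\{\rank\le k\}$ (Theorem~\ref{thm:gap}). On one explicit simplex we then answer both questions in the negative (Theorem~\ref{thm:examples}). Next we find an obstruction of a different kind: if $\CM_T(X)$ is the Poulsen simplex, then ergodic measures of infinite rank are dense in it (Theorem~\ref{thm:poulsen}). In particular, not even the constant function $1$ on the extreme points is always realizable.\footnote{Entropy does not explain this, since by \cite{DS03} the Poulsen simplex occurs in a system of entropy zero.}

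Our main result (Theorem~\ref{thm:main}) solves the problem completely when the set of extreme points is $\sigma$-compact, in particular for all Bauer simplices, with no restriction on dimension. On such a simplex the rank functions are exactly the additive LU functions, and each is realized by a minimal subshift on two symbols with entropy zero. We do not obtain a characterization on arbitrary simplices.

\section{Preliminaries}

We write $\Nat=\{1,2,\dots\}$ and $\Nbar=\Nat\cup\{\infty\}$. A \emph{simplex} is a nonempty metrizable Choquet simplex. The set $\ex K$ of extreme points of a simplex $K$ is of type $G_\delta$ in $K$.

\begin{rem}\label{rem:LU}
A function $r$ from a metric space to $\Nbar$ is of class LU if and only if every set $\{r>k\}$, $k\in\Nat$, is of type $F_\sigma$. Indeed, if upper semicontinuous functions $f_n$ increase to $r$, then $\{r>k\}=\bigcup_n\{f_n\ge k+\frac12\}$. Conversely, if closed sets $F_{k,n}$ increase with $n$ to $\{r>k\}$, then $1+\sum_{k\le n}\mathbf 1_{F_{k,n}}$ increases to $r$.
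\end{rem}

\begin{defn}
Let $r:\ex K\to\Nbar$. If $p\in K$ is a convex combination, with positive coefficients, of distinct extreme points $e_1,\dots,e_j$ (its \emph{components}), put $\hat r(p)=r(e_1)+\dots+r(e_j)$. For all other $p$ put $\hat r(p)=\infty$. We call $\hat r$ the \emph{additive extension} of $r$, and we call functions of this form \emph{additive}. The additive extension of the constant $1$ is denoted by $\kappa$.
\end{defn}

\begin{lem}\label{lem:kappa}
The function $\kappa$ is of class LU.
\end{lem}

\begin{proof}
By uniqueness of the representing measure on $\ex K$, we have $\kappa(p)>k$ exactly when $p$ is a convex combination, with positive coefficients, of $k+1$ affinely independent points of $K$. The admissible tuples of points and coefficients form an open subset of a compact metric space. So $\{\kappa>k\}$ is a continuous image of a $\sigma$-compact set.
\end{proof}

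For $p,p'\in K$ let $\|p-p'\|$ be the supremum of $f(p)-f(p')$ over all continuous affine $f:K\to[0,1]$. This distance is preserved by affine homeomorphisms. If $K=\CM_T(X)$, regularity of measures gives $|\mu(Y)-\nu(Y)|\le\|\mu-\nu\|$ for all Borel sets $Y$.

For a finite set $V$ let $\Delta(V)$ be the set of probability vectors on $V$. We identify $v\in V$ with the corresponding vertex of $\Delta(V)$.

\begin{defn}
A \emph{diagram} is a sequence of nonempty finite sets $V_n$ (the \emph{levels}), $n\ge0$, with affine maps $M_n:\Delta(V_{n+1})\to\Delta(V_n)$. Its \emph{limit} is the compact convex set of all sequences $p=(p_n)$ with $p_n\in\Delta(V_n)$ and $M_np_{n+1}=p_n$.
\end{defn}

We will use the theorem of Lazar and Lindenstrauss \cite{LL71} that every simplex is affinely homeomorphic to the limit of a diagram with surjective maps.

\section{Rank in topological systems}

Let $(X,T)$ be a topological dynamical system, with $X$ compact and with metric $d$. A \emph{tower} with base $B$ and height $h$ is a family of disjoint sets $B,TB,\dots,T^{h-1}B$, called its levels. The \emph{rank} of $\mu\in\CM_T(X)$ is the least $k$ such that every finite measurable partition is refined, off a set of arbitrarily small measure, by the levels of $k$ disjoint towers that cover the rest of the space. It is infinite if there is no such $k$. A function $r:K\to\Nbar$ is a \emph{rank function} if some affine homeomorphism of $K$ onto some $\CM_T(X)$ carries it to rank. Rank functions are additive \cite[Theorem 3.4]{DGH12}.

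Passing to the topological natural extension changes neither the simplex nor the rank function (see the proof of \cite[Theorem 4.2]{DGH12}). We therefore assume throughout that $T$ is a homeomorphism.

\begin{thm}\label{thm:gap}
For every $k\in\Nat$, the set $\{\mu\in\CM_T(X):\rank(\mu)>k\}$ is the union of an increasing sequence of compact convex sets $C_n$ such that
\[
\|\mu-\nu\|\ge\tfrac1n\qquad\text{whenever }\mu\in C_n\text{ and }\rank(\nu)\le k.
\]
\end{thm}

By Remark~\ref{rem:LU}, this contains the main theorem of \cite{DGH12}. The proof follows the method of that paper, but separates the two roles of the parameter in its $\eps$-rank.

\begin{defn}
A Borel set $Y\subset X$ is a \emph{$(k,\delta)$-set} if it is covered by at most $k$ disjoint Borel towers, each level of which meets $Y$ in a set of diameter less than $\delta$. Let $c_{k,\delta}(\mu)$ be the supremum of $\mu(Y)$ over all $(k,\delta)$-sets.
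\end{defn}

In this notation, \cite[Lemma 4.5]{DGH12} states that
\begin{equation}\label{eq:crit}
\rank(\mu)\le k\iff c_{k,\delta}(\mu)=1\text{ for every }\delta>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
The family of $(k,\delta)$-sets does not depend on $\mu$. Hence $c_{k,\delta}$ is convex, and $|c_{k,\delta}(\mu)-c_{k,\delta}(\nu)|\le\|\mu-\nu\|$.

We claim that the supremum may be taken over open sets. Fix $\mu$ and a $(k,\delta)$-set $Y$. Shrink the bases of the towers to compact sets, and intersect $Y$ with the smaller towers. This costs arbitrarily little measure. The levels are now disjoint compact sets, so the bases have open neighborhoods that are still bases of disjoint towers of the same heights. In each of the new open levels, enlarge the corresponding part of $Y$ to an open set of diameter less than $\delta$. The union of these sets is an open $(k,\delta)$-set, which proves the claim.

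Thus $c_{k,\delta}$ is lower semicontinuous. By \eqref{eq:crit}, the sets $C_n=\{c_{k,1/n}\le1-\frac1n\}$ have all the required properties.
\end{proof}

The next theorem shows that the improvement is strict. It uses a ``porcupine'' simplex of the type introduced by Bishop and de Leeuw \cite{BL59}.

\begin{thm}\label{thm:examples}
There is a simplex $K$ with upper semicontinuous functions $r_1,r_2:\ex K\to\{1,2,3\}$ such that
\begin{enumerate}
\item[(a)] $\hat r_1$ is not of class LU;
\item[(b)] $\hat r_2$ is of class LU but is not a rank function.
\end{enumerate}
\end{thm}

\begin{proof}
Let $Q=\{q_1,q_2,\dots\}$ be the set of rationals in $[0,1]$, listed without repetition, and let $t_n=\frac1{n+1}$. Let $Z$ be the compact plane set consisting of $[0,1]$, placed on the first axis, and the isolated points $a_n=(q_n,\frac1n)$ and $b_n=(q_n,-\frac1n)$. Put
\[
A=\{f\in C(Z):f(q_n)=(1-t_n)f(a_n)+t_nf(b_n)\text{ for all }n\},
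\]
and let $K$ be the set of positive functionals on $A$ with value $1$ at the constant $1$. The space $A$ contains all continuous functions of the first coordinate and the functions $g_n=t_n\mathbf 1_{\{a_n\}}-(1-t_n)\mathbf 1_{\{b_n\}}$. So it separates points, and $Z$ embeds homeomorphically in $K$.

Each $p\in K$ is represented by a probability measure on $Z$. By moving the atom at $q_n$ to $a_n$ and $b_n$, we may assume that this measure vanishes on $Q$. It is then unique: $p$ determines its projection to $[0,1]$, and $p(g_n)$ determines how the mass over $q_n$ is divided. Thus $K$ is a simplex with $\ex K=Z\setminus Q$, and $q_n=(1-t_n)a_n+t_nb_n$ in $K$.

(a) Let $r_1$ equal $1$ at all $a_n$ and $b_n$, and $3$ at the irrationals. On $[0,1]$ the set $\{\hat r_1\le2\}$ equals $Q$, which is not of type $G_\delta$.

(b) Let $r_2$ equal $1$ at all $a_n$, and $2$ at the other extreme points. Say that $p$ \emph{dominates} $z$ if $p=tz+(1-t)p'$ for some $t\in(0,1]$ and $p'\in K$. Let $\kappa'(p)\in\{0\}\cup\Nbar$ count the distinct first coordinates of those points of the compact set $Z\setminus\{a_1,a_2,\dots\}$ that $p$ dominates. Each set $\{\kappa'\ge j\}$ is a projection of a locally closed subset of a compact metric space, so it is $\sigma$-compact. If $\kappa(p)<\infty$, then $p$ dominates $q_n$ only if $b_n$ is a component of $p$. In that case $\kappa'(p)$ is therefore the number of components of $p$ other than the $a_n$. Hence $\hat r_2=\kappa+\kappa'$, which is of class LU by Lemma~\ref{lem:kappa}.

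Suppose that $\hat r_2$ is a rank function. The sets $C_m$ of Theorem~\ref{thm:gap}, for $k=1$, cover $[0,1]$. By Baire's theorem one of them contains an interval, and so it contains $q_n$ for infinitely many $n$. This is impossible, because $\hat r_2(a_n)=1$ and $\|q_n-a_n\|\le t_n\to0$.
\end{proof}

\section{Rank on the Poulsen simplex}

The Poulsen simplex is the unique simplex with more than one point whose extreme points are dense \cite{LOS78}. In this section we prove the following.

\begin{thm}\label{thm:poulsen}
Let $\CC\subset\CM_T(X)$ be a closed convex set with more than one point, in which ergodic measures are dense. Then ergodic measures of infinite rank are dense in $\CC$. In particular, on the Poulsen simplex no function that is finite at all extreme points is a rank function.
\end{thm}

The idea of separating orbits by mixing the same ingredients at very different time scales is Feldman's \cite{F76}. We compare orbits by order-preserving matchings, as in the Feldman--Katok pseudometric of Kwietniak and \L\k{a}cka \cite{KL17}.

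For $x,y\in X$ and finite intervals $I,J\subset\mathbb Z$, let $\ell_\delta(x,I;y,J)$ be the largest $s$ for which there are $i_1<\dots<i_s$ in $I$ and $j_1<\dots<j_s$ in $J$ with $d(T^{i_t}x,T^{j_t}y)\le\delta$ for all $t$. This function is upper semicontinuous in $(x,y)$. Hence
\[
\Phi_{\delta,L}(\mu)=\frac1L\iint\ell_\delta\bigl(x,[0,L);y,[0,L)\bigr)\,d\mu(x)\,d\mu(y)
\]
is upper semicontinuous in $\mu$.

\begin{lem}\label{lem:match}
If $e$ is ergodic and $\rank(e)\le k$, then $\liminf_L\Phi_{\delta,L}(e)\ge1/k$ for every $\delta>0$.
\end{lem}

\begin{proof}
Take a $(k,\delta)$-set $Y$ with $e(Y)>1-\eta$. One of its towers has measure at least $(1-\eta)/k$. For almost all $x$ and $y$, pair the successive complete passages of the two orbits through this tower during $[0,L)$, level by level. By the ergodic theorem this gives at least $L(1-\eta)/k-o(L)$ pairs. At most $2\eta L+o(L)$ of them involve a point outside $Y$, and the others form a matching. Apply Fatou's lemma and let $\eta\to0$.
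\end{proof}

Write $S_If=\sum_{i\in I}f\circ T^i$ and $\mu(f)=\int f\,d\mu$.

\begin{defn}
A pair $(f,g)$ of nonnegative continuous functions on $X$ is a \emph{$\delta$-bound} if there is a constant $C$ such that
\[
\ell_\delta(x,I;y,J)\le S_If(x)+S_Jg(y)+C\qquad\text{for all }x,y,I,J.
\]
Invariant measures $\mu,\nu$ are \emph{$(\delta,\alpha)$-apart} if $\mu(f)<\alpha$ and $\nu(g)<\alpha$ for some $\delta$-bound $(f,g)$.
\end{defn}

Being $(\delta,\alpha)$-apart is a symmetric relation and an open condition on $(\mu,\nu)$. The pair of constants $(1,0)$ is always a $\delta$-bound.

\begin{lem}\label{lem:sing}
Let $\alpha>0$. Two distinct ergodic measures are $(\delta,\alpha)$-apart for all sufficiently small $\delta$.
\end{lem}

\begin{proof}
The two measures $\mu,\nu$ are mutually singular, so there are disjoint compact sets $A,B$ with $\mu(A),\nu(B)>1-\alpha$. For $3\delta<\dist(A,B)$ put $f=\min\{1,\dist(\cdot,A)/\delta\}$ and $g=\min\{1,\dist(\cdot,B)/\delta\}$. Then $f(x)+g(y)\ge1$ whenever $d(x,y)\le\delta$, so $(f,g)$ is the required $\delta$-bound.
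\end{proof}

\begin{lem}\label{lem:combine}
Let $\nu$ be ergodic, let $\mu=\frac1m\sum_{i=1}^m\mu_i$ with $\mu_i\in\CM_T(X)$, and let $(f_i,g_i)$ be $\delta$-bounds. If $\frac1m\sum_i\mu_i(f_i)<\alpha$ and $\max_i\nu(g_i)<\alpha$, then $\mu$ and $\nu$ are $(\delta,\alpha)$-apart.
\end{lem}

\begin{proof}
By the ergodic theorem, $g=\max_i\frac1{N'}S_{[0,N')}g_i$ satisfies $\nu(g)<\alpha$ for some $N'$. Since $S_Jg_i\le S_Jg+N'\|g_i\|_\infty$, all the pairs $(f_i,g)$ are $\delta$-bounds, with a common constant $C$. Put
\[
f=\tfrac1N\Bigl(C+\min_iS_{[0,N)}f_i\Bigr).
\]
Then $\mu(f)\le\frac CN+\frac1m\sum_i\mu_i(f_i)<\alpha$ for a large $N$, which we fix.

Consider a matching between $I$ and $J$, and a residue $t$ modulo $N$. The intervals $[s,s+N)\subset I$ with $s\equiv t$ cover all but at most $2N$ points of $I$. Their partners lie in disjoint, possibly empty, intervals $J_s\subset J$. The interval $[s,s+N)$ contributes at most $Nf(T^sx)+S_{J_s}g(y)$ pairs. Therefore
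\[
\ell_\delta(x,I;y,J)\le2N+N\sum_{s\in I,\ s\equiv t}f(T^sx)+S_Jg(y).
\]
Averaging over $t$ shows that $(f,g)$ is a $\delta$-bound.
\end{proof}

The proof of the theorem rests on the next lemma.

\begin{lem}\label{lem:step}
Let $\mu$ be the average of ergodic measures $e_1,\dots,e_m$ that are pairwise $(\delta,\alpha)$-apart. Then every ergodic measure sufficiently close to $\mu$ is $(\delta,\alpha+\frac1m)$-apart from $\mu$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:combine} with $\nu=e_j$, using the given bounds for $i\ne j$ and the bound $(1,0)$ for $i=j$. It shows that $\mu$ is $(\delta,\alpha+\frac1m)$-apart from each $e_j$. By openness, so is every $e$ close enough to $\mu$. If such an $e$ is ergodic, apply Lemma~\ref{lem:combine} again, now with $\nu=e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poulsen}]
Fix a metric for the weak-star topology whose balls are convex. Let $D_n$ be the compact set of midpoints of pairs of invariant measures at distance at least $1/n$. A measure outside $\bigcup_nD_n$ is ergodic. Let $U_0$ be any open ball of $\CC$ of diameter less than $1$, and put $\alpha_{l,n}=3\cdot2^{-l}-2\cdot2^{-n}$.

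For $n\ge1$ we construct a set $\CE_n\subset U_{n-1}$ of $2^n$ ergodic measures with average $\mu_n$, numbers $\delta_n>0$ and $L_n\ge n$, and an open ball $U_n$ of $\CC$ around $\mu_n$. They will satisfy:
\begin{enumerate}
\item[(1)] for each $l\le n$, the members of $\CE_n$ are pairwise $(\delta_l,\alpha_{l,n})$-apart;
\item[(2)] for each $l\le n$, we have $\Phi_{\delta_l,L_n}<8\cdot2^{-l}$ on $U_n$;
\item[(3)] $\overline{U_n}\subset U_{n-1}$, $U_n\cap D_n=\emptyset$, and $U_n$ has diameter less than $\frac1{n+1}$.
\end{enumerate}
Let $\CE_1$ consist of two ergodic measures in $U_0$, and take $\delta_1$ from Lemma~\ref{lem:sing}.

Suppose that $\CE_n$ satisfies (1). The diagonal terms of $\mu_n\times\mu_n$ have total weight $2^{-n}$, so
\[
\limsup_L\Phi_{\delta_l,L}(\mu_n)\le2^{-n}+2\alpha_{l,n}<8\cdot2^{-l}\qquad(l\le n).
\]
Choose $L_n$ accordingly. Any two invariant measures with midpoint $\mu_n$ are convex combinations of members of $\CE_n$, and so they lie in $U_{n-1}$. Hence $\mu_n\notin D_n$, and a small enough ball $U_n$ satisfies (2) and (3).

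Now choose the members of $\CE_{n+1}$ one at a time among the ergodic measures in $U_n$. Note that $\alpha_{l,n+1}=\alpha_{l,n}+2^{-n}$. By Lemma~\ref{lem:step}, each member chosen close enough to $\mu_n$ is $(\delta_l,\alpha_{l,n+1})$-apart from $\mu_n$ for all $l\le n$. By openness, it is then equally apart from all later members, provided that these are chosen still closer to $\mu_n$. As $\mu_n$ is not ergodic, the members can be taken distinct. Lemma~\ref{lem:sing} supplies $\delta_{n+1}$, and (1) holds for $n+1$.

By (3), the balls $U_n$ have a common point $e$, and $e$ is ergodic. By (2), $\liminf_L\Phi_{\delta_l,L}(e)\le8\cdot2^{-l}$ for every $l$. Lemma~\ref{lem:match} gives $\rank(e)=\infty$.
\end{proof}

\begin{rem}
The measure $e$ is not even loosely Bernoulli of entropy zero. For a measure in that class, most long names with respect to a partition of diameter less than $\delta$ are $\bar f$-close to each other, so $\Phi_{\delta,L}$ tends to $1$.
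\end{rem}

\section{Rank in subshifts}

In this section $T$ is the left shift on $\{0,1\}^{\mathbb Z}$, and $[B]$ is the set of sequences in which the word $B$ starts at coordinate $0$. We build subshifts in which rank can be estimated from a diagram.

\begin{thm}\label{thm:subshift}
Let $K$ be the limit of a diagram $(V_n,M_n)$. There are a minimal subshift $X\subset\{0,1\}^{\mathbb Z}$ of entropy zero and an affine homeomorphism $p\mapsto\mu_p$ of $K$ onto $\CM_T(X)$ such that, for all $p\in K$ and $k\in\Nat$:
\begin{enumerate}
\item[(i)] if $\limsup_n\max\{p_n(S):S\subset V_n,\ |S|\le k\}=1$, then $\rank(\mu_p)\le k$;
\item[(ii)] if $\rank(\mu_p)\le k$, then $\limsup_n\max_{v\in V_n}p_n(v)\ge1/k$.
\end{enumerate}
\end{thm}

Realizing a diagram by frequencies of words is a standard technique (see, for example, \cite{CP14}). Keeping shifted words apart by means of spacers is an idea of Ornstein \cite{O72}, and our spacers form staircases, as in \cite{A98}. Part (ii) is in effect a bound on the covering number, or local rank (see \cite{F97}).

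Adding a one-point level at the beginning and repeating levels, with identity maps between the copies, changes neither $K$ nor the upper limits above. So we may assume that $|V_n|\le2^n$. Put
\[
q_n=4^{n+10}\quad(n\ge-1),\qquad g_n=2^{n+1}q_n^2.
\]
We will define words $B_v$, $v\in V_n$, of a common length $h_n$, called \emph{$n$-words}. An \emph{$n$-block} is a pair $(v,s)$ with $v\in V_n$ and $s\in\mathbb Z$, viewed as the word $B_v$ written on $[s,s+h_n)$.

Take a large integer $h_{-1}\ge g_3$ and let $h_0=q_{-1}h_{-1}$. Choose the single $0$-word so that any two distinct $0$-blocks differ in at least $|J|/2-2h_{-1}$ places of every interval $J$ contained in both. A uniformly random word has this property with positive probability. Indeed, for a fixed nonzero shift the mismatches are independent fair bits, so by Hoeffding's inequality the probability of failure is at most $h_0^3\exp(-8h_{-1}/q_{-1})$. This is less than $1$ for large $h_{-1}$.

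Suppose that the $n$-words are defined. Let $A_n$ be a fixed $(n-4)$-word if $n\ge4$, and the symbol $0$ otherwise. Fix an injection $\iota:V_{n+1}\to\{0,\dots,2^{n+1}-1\}$. For $u\in V_{n+1}$ put
\begin{equation}\label{eq:word}
B_u=B_{v_1}A_n^{t_u(1)}B_{v_2}A_n^{t_u(2)}\cdots B_{v_{q_n}}A_n^{t_u(q_n)}.
\end{equation}
Here $t_u(i)=\iota(u)q_n+i$ for $i<q_n$, and $t_u(q_n)\ge0$ is chosen so that $\sum_it_u(i)=g_n$. The list $v_1,\dots,v_{q_n}$ depends on $u$. We choose it so that each $v\in V_n$ occurs more than $(q_n-|V_n|)(M_nu)(v)$ times. Thus every $v$ occurs, and the vector of frequencies is within $2|V_n|/q_n\le2^{-n}$ of $M_nu$ in the $\ell^1$ norm.

The $q_n$ blocks displayed in \eqref{eq:word} are the \emph{constituents} of an $(n+1)$-block. The rest of it consists of \emph{spacers}, of total length $G_n=g_n|A_n|$. We have
\begin{equation}\label{eq:len}
h_{n+1}=q_nh_n+G_n,\qquad G_n\le h_{n-1}.
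\end{equation}
For $n<4$ the inequality follows from $h_{-1}\ge g_3$. For $n\ge4$ it holds because $g_n=2^{5n+41}$ and $h_{n-1}/h_{n-4}\ge2^{6n+42}$.

\begin{lem}\label{lem:sep}
\begin{enumerate}
\item[(a)] For two distinct $(n+1)$-blocks, at most one interval is occupied by a constituent of each.
\item[(b)] Two distinct $n$-blocks differ in at least $|J|/4-2h_{n-1}$ places of every interval $J$ contained in both.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that the constituents numbered $i<j$ of $(u,s)$ occupy the same intervals as those numbered $i'<j'$ of $(u',s')$. Then
\[
(j-i)h_n+|A_n|\sum_{i\le l<j}t_u(l)=(j'-i')h_n+|A_n|\sum_{i'\le l<j'}t_{u'}(l).
\]
Since $G_n<h_n$, we get $j-i=j'-i'$, and the two sums are equal. They are sums of equally many consecutive integers, so $t_u(i)=t_{u'}(i')$. This forces $u=u'$ and $i=i'$, hence $s=s'$.

(b) We prove by induction the bound $\gamma_n|J|-2h_{n-1}$, where $\gamma_0=\frac12$ and $\gamma_{n+1}=\gamma_n-4/q_{n-1}$. All $\gamma_n$ exceed $\frac14$, and the case $n=0$ holds by construction.

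Let $J$ lie in two distinct $(n+1)$-blocks. Remove from $J$ the spacers of both blocks and the exceptional interval of (a). At most $h_n+2h_{n-1}$ places are removed. What remains is a union of at most $2|J|/h_n+4$ disjoint intervals, each contained in two distinct $n$-blocks. So the number of differences is at least
\[
\gamma_n(|J|-h_n-2h_{n-1})-2h_{n-1}\Bigl(\frac{2|J|}{h_n}+4\Bigr)\ge\gamma_{n+1}|J|-2h_n.\qedhere
\]
\end{proof}

Let $X$ consist of all sequences each of whose finite subwords occurs in some $B_v$. By Lemma~\ref{lem:sep}(b), distinct $n$-blocks occurring in one sequence overlap in at most $8h_{n-1}$ places. Hence, with $h_n'=h_n-8h_{n-1}$, the sets
\begin{equation}\label{eq:towers}
T^i[B_v],\qquad v\in V_n,\quad 0\le i<h'_n,
\end{equation}
are pairwise disjoint. In particular, $X$ has no periodic points.

By \eqref{eq:word} and induction, every $m$-word with $m\ge n$ is a concatenation of words of levels $n,\dots,n+4$. It follows that $(n+1)$-words occur with bounded gaps in every point of $X$. Each of them contains all $n$-words, so $X$ is minimal. It also follows that the entropy of $X$ is at most $\log(2^{n+5})/h_n$ for every $n$, so it is zero.

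\begin{lem}\label{lem:measures}
For $\mu\in\CM_T(X)$ define $a_n(\mu)\in\mathbb R^{V_n}$ by $a_n(\mu)(v)=h_n\mu([B_v])$. There is an affine homeomorphism $p\mapsto\mu_p$ of $K$ onto $\CM_T(X)$ such that $\|a_n(\mu_p)-p_n\|_1\to0$ for every $p$.
\end{lem}

\begin{proof}
All implied constants below are absolute. In an $m$-word with $m\ge n$, the iterated constituents of level $n$ cover all but a fraction at most $\sum_{l\ge n}G_l/h_{l+1}\le2^{-n}$. By the concatenation property, any $L$ consecutive coordinates of a point of $X$ therefore contain at least $((1-2^{-n})L-2h_{n+4})/h_n$ occurrences of $n$-words. Together with the disjointness in \eqref{eq:towers}, this gives
\begin{equation}\label{eq:mass}
1-2^{-n}\le\|a_n(\mu)\|_1\le h_n/h'_n\le1+2^{-n}.
\end{equation}

Extend $M_n$ linearly. Define another linear map $N_n:\mathbb R^{V_{n+1}}\to\mathbb R^{V_n}$ by letting $(N_nu)(v)$ be $h_n/h_{n+1}$ times the number of $i\le q_n-8$ with $v_i=v$ in \eqref{eq:word}. Both maps are positive contractions for $\|\cdot\|_1$, and their difference has norm $O(2^{-n})$. The first $q_n-8$ constituents of $B_u$ lie in its first $h'_{n+1}$ places. So \eqref{eq:towers}, at level $n+1$, yields $a_n(\mu)\ge N_na_{n+1}(\mu)$ coordinatewise. By \eqref{eq:mass} the sums of the two sides differ by $O(2^{-n})$. Hence
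\[
\|a_n(\mu)-M_na_{n+1}(\mu)\|_1=O(2^{-n}).
\]
The limits $P_n(\mu)=\lim_mM_n\cdots M_{m-1}a_m(\mu)$ therefore exist, uniformly in $\mu$. They define a continuous affine map $P:\CM_T(X)\to K$ with $\|P_n(\mu)-a_n(\mu)\|_1=O(2^{-n})$. It remains to show that $P$ is a bijection.

The total measure of the towers \eqref{eq:towers} tends to $1$. So for every word $W$, the number $\mu([W])$ is the limit of the averages, with weights $P_n(\mu)(v)$, of the frequencies of $W$ in $B_v$. Thus $P$ is injective.

Given $p\in K$, let $\nu_m$ be the average, with weights $p_m(u)$, of the invariant measures on the periodic orbits of $\cdots B_uB_uB_u\cdots$, $u\in V_m$. Let $\mu$ be a limit point of $(\nu_m)$. A word that occurs in no $B_u$ has $\nu_m$-measure tending to $0$, so $\mu\in\CM_T(X)$. For $m>n$, counting iterated constituents gives
\[
h_n\nu_m([B_v])\ge(N_n\cdots N_{m-1}p_m)(v),
\]
and $\|N_n\cdots N_{m-1}p_m-p_n\|_1=O(2^{-n})$. So the positive part of $p_n-a_n(\mu)$ has norm $O(2^{-n})$. By \eqref{eq:mass}, $\|a_n(\mu)-p_n\|_1=O(2^{-n})$, and hence $P(\mu)=p$.
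\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subshift}]
Only (i) and (ii) remain. Write $\mu=\mu_p$ and $a_n=a_n(\mu)$.

(i) Let $S\subset V_n$ with $|S|\le k$, and let $Y$ be the union of the sets $T^i[B_v]$ with $v\in S$ and $h_{n-1}\le i<h_n'$. On each of these sets the coordinates in $[-h_{n-1},h_{n-1}]$ are constant. So for any $\delta>0$, the set $Y$ is a $(k,\delta)$-set once $n$ is large. Since $\mu(Y)\ge(1-9/q_{n-1})a_n(S)$, the claim follows from \eqref{eq:crit} and Lemma~\ref{lem:measures}.

(ii) Fix $0<\eta<\frac1{10k}$, and put $R=100/\eta$ and $\gamma=\eta/(10R)$. We claim that there are towers of arbitrarily large height $L$, with base $F$, such that
\begin{equation}\label{eq:F}
L\mu(F)\ge\tfrac1k-\eta,\qquad\#\{0\le i<L:x_i\ne y_i\}\le\gamma L\quad(x,y\in F).
\end{equation}
To see this, take $\eps>0$ with $\eps+2\eps/\gamma<\eta$, and a $(k,\delta)$-set $Y$ with $\mu(Y)>1-\eps$. Let $\delta$ be so small that points at distance less than $\delta$ agree at coordinate $0$. One of the towers contains a part of $Y$ of measure at least $(1-\eps)/k$. Since $\mu$ has no atoms, its height $L$ tends to infinity as $\delta\to0$. Remove from its base the points $x$ for which $T^ix\notin Y$ for more than $\gamma L/2$ values of $i\in[0,L)$. By Markov's inequality the tower loses measure at most $2\eps/\gamma$, and \eqref{eq:F} follows.

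Define $n$ by $Rh_{n-1}\le L<Rh_n$, and put $\lambda=\eta\min\{L,h_n\}$. For large $L$ we have
\[
\lambda\ge100h_{n-1},\qquad\lambda\ge10\gamma L.
\]
Let $F'$ be the set of $x\in F$ in which some $(n+1)$-block $\beta(x)$ occurs on an interval containing $[0,L)$. The part of the tower over $F\setminus F'$ misses all the sets $T^i[B_u]$ with $u\in V_{n+1}$ and $L\le i<h'_{n+1}-L$. The total measure of these sets tends to $1$, by \eqref{eq:mass} and because $L/h_{n+1}\le R/q_n$. So for large $L$,
\begin{equation}\label{eq:F'}
L\mu(F')\ge\tfrac1k-2\eta.
\end{equation}

Fix $x\in F'$. Call a constituent of $\beta(x)$ \emph{long} if it has at least $\lambda$ places in $[0,L)$, and let $j$ be the number of long constituents. At most two other constituents meet $[0,L)$. By \eqref{eq:len},
\begin{equation}\label{eq:L}
L\le jh_n+2\lambda+h_{n-1}\le jh_n+3\lambda.
\end{equation}
In particular, $j\ge1$.

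Let $y\in F'$. A long constituent of $\beta(x)$ meets at most two constituents of $\beta(y)$. So it shares with one of them an interval in $[0,L)$ of length at least $(\lambda-h_{n-1})/2$. If these two $n$-blocks were distinct, then by Lemma~\ref{lem:sep}(b) the points $x$ and $y$ would differ in at least
\[
\tfrac18(\lambda-h_{n-1})-2h_{n-1}>\tfrac\lambda{10}\ge\gamma L
\]
places of $[0,L)$, contrary to \eqref{eq:F}. Hence every long constituent of $\beta(x)$ is a constituent of $\beta(y)$.

If $j\ge2$, then Lemma~\ref{lem:sep}(a) gives $\beta(y)=\beta(x)$ for all $y\in F'$. Then $F'$ lies in a shift of one set $[B_u]$, $u\in V_{n+1}$, and $L\mu(F')\le Rh_n/h'_{n+1}$. For large $L$ this contradicts \eqref{eq:F'}. So $j=1$. The set $F'$ lies in a shift of one set $[B_v]$, $v\in V_n$, and \eqref{eq:F'} and \eqref{eq:L} give
\[
\tfrac1k-2\eta\le L\mu([B_v])\le(1+3\eta)a_n(v).
\]
This holds for arbitrarily large $n$. Apply Lemma~\ref{lem:measures} and let $\eta\to0$.
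\end{proof}

\section{Realization of rank functions}

We can now turn to the converse of the theorem of \cite{DGH12}.

\begin{thm}\label{thm:main}
Let $K$ be a simplex such that $\ex K$ is $\sigma$-compact. For a function $r:K\to\Nbar$ the following are equivalent:
\begin{enumerate}
\item[(1)] $r$ is a rank function;
\item[(2)] $r$ is additive and of class LU;
\item[(3)] $r$ is additive and its restriction to $\ex K$ is of class LU;
\item[(4)] $r$ is the rank function of a minimal subshift on two symbols with entropy zero.
\end{enumerate}
\end{thm}

So on these simplices both questions of \cite{DGH12} have positive answers. By Theorems~\ref{thm:examples} and~\ref{thm:poulsen}, the assumption on $\ex K$ cannot be dropped.

We need a diagram in which every extreme point of prescribed rank $k$ is, infinitely often, almost concentrated on $k$ vertices. No single triangulation puts every point of a finite-dimensional simplex near a vertex in barycentric coordinates. The following lemma shows that finitely many nested triangulations together do so. It is the reason why no assumption on dimension is needed.

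\begin{lem}\label{lem:subdiv}
Let $\CK$ be a finite geometric simplicial complex and $\eps>0$. There is a finite sequence of simplicial complexes $\CK=\CK_0,\CK_1,\dots,\CK_s$, each a subdivision of the previous one, such that every point of $\CK$ has a barycentric coordinate at least $1-\eps$ in some $\CK_i$.
\end{lem}

\begin{proof}
We use the standard fact that a triangulation of a subcomplex of a finite complex of convex cells, subdividing its cells, extends to a triangulation of the whole complex. (Cone off the remaining cells from interior points, in order of increasing dimension.)

We argue by induction on the dimension $D$ of $\CK$, the case $D=0$ being trivial. Assume that $\eps<1$ and put $\theta=\sqrt{1-\eps}$. For each $D$-simplex $\sigma$ of $\CK$, let $c_\sigma$ be its barycenter, and let $\sigma_j$ be its image under the homothety with center $c_\sigma$ and ratio $\theta^j$. Call a subdivision \emph{$j$-conical} if each $\sigma_j$ is a subcomplex, triangulated as the cone with apex $c_\sigma$ over a triangulation of $\partial\sigma_j$. Let $\CK_1$ be the $0$-conical subdivision obtained by coning each $\partial\sigma$ from $c_\sigma$.

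Round $j$ starts with a $j$-conical subdivision. Let $\Sigma$ be its subcomplex $\bigcup_\sigma\partial\sigma_j$; for $j=0$, take instead the whole $(D-1)$-skeleton of $\CK$. Apply the inductive hypothesis to $\Sigma$, with $\theta$ in place of $1-\eps$. Extend the resulting subdivisions one after another, first to the sets $\sigma_j$ by coning from $c_\sigma$, and then to the rest of the current complex. Every point of $\Sigma$ has a coordinate at least $\theta$ in one of them. A point of $\sigma_j\setminus\sigma_{j+1}$ has the form $ty+(1-t)c_\sigma$ with $y\in\partial\sigma_j$ and $t>\theta$. So it has a coordinate at least $\theta^2=1-\eps$ in one of them.

To end the round, cut the simplices of the cones along the sets $\partial\sigma_{j+1}$. This gives a complex of convex cells in which each $\sigma_{j+1}$ is already triangulated as a cone. Extending these triangulations gives a $(j+1)$-conical subdivision.

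Stop after the first round $j$ with $\theta^{j+1}\le\eps$. The only points not yet dealt with lie in the sets $\sigma_{j+1}$. In $\CK_1$ their coordinate at $c_\sigma$ is at least $1-\theta^{j+1}\ge1-\eps$.
\end{proof}

Represent $K$ as the limit of a diagram with levels $U_m$ and surjective maps. The projections $\pi_m:K\to\Delta(U_m)$ are then surjective. For $u\in U_m$ choose $x_u\in K$ with $\pi_m(x_u)=u$.

\begin{lem}\label{lem:korovkin}
For every continuous map $\varphi$ from $K$ to a Euclidean space,
\[
\sum_{u\in U_m}\pi_m(e)(u)\,\varphi(x_u)\longrightarrow\varphi(e)\qquad(m\to\infty)
\]
uniformly for $e$ in compact subsets of $\ex K$.
\end{lem}

\begin{proof}
Let $e_i\to e\in\ex K$ and $m_i\to\infty$. Let $\xi_i$ be the probability measure on $K$ that assigns mass $\pi_{m_i}(e_i)(u)$ to $x_u$ for each $u\in U_{m_i}$. Its barycenter has the same image as $e_i$ under every $\pi_m$ with $m\le m_i$. So each limit point of $(\xi_i)$ has barycenter $e$. As $e$ is extreme, this limit point is the point mass at $e$. Thus $\int\varphi\,d\xi_i\to\varphi(e)$, which implies the lemma.
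\end{proof}

\begin{lem}\label{lem:bumps}
Let $r:\ex K\to\Nbar$ be of class LU. There are numbers $k_j\in\Nat$ and continuous functions $\chi_j:K\to[0,1]$, $j\ge1$, such that for all $e\in\ex K$ and $k\in\Nat$:
\begin{enumerate}
\item[(a)] if $r(e)\le k$, then infinitely many $j$ satisfy $k_j=k$ and $\chi_j(e)=1$;
\item[(b)] if $r(e)>k$, then only finitely many $j$ satisfy $k_j\le k$ and $\chi_j(e)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $\{e\in\ex K:r(e)\le k\}$ is of type $G_\delta$ in $K$. Write it as the intersection of open sets $O_{k,1}\supset O_{k,2}\supset\cdots$. Fix a continuous $\psi:\mathbb R\to[0,1]$ that equals $1$ on $[0,1]$ and vanishes outside $(-1,2)$. For integers $l\ge0$ put
\[
\chi_{k,i,l}(p)=\psi\Bigl(\frac1{\dist(p,K\setminus O_{k,i})}-l\Bigr)\qquad(p\in O_{k,i}),
\]
and $\chi_{k,i,l}=0$ outside $O_{k,i}$. The fraction is read as $0$ if $O_{k,i}=K$. These functions are continuous. At each point of $O_{k,i}$, at least one of them equals $1$ and at most three are nonzero. Enumerate the triples $(k,i,l)$ by $j$, and let $k_j$ be the first entry of the $j$th triple.
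\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication (1)$\Rightarrow$(2) is the result of \cite{DGH12}, and (2)$\Rightarrow$(3) and (4)$\Rightarrow$(1) are trivial. Assume (3). Write $\ex K$ as the union of compact sets $E_1\subset E_2\subset\cdots$, and take $k_j$ and $\chi_j$ from Lemma~\ref{lem:bumps}. We will choose indices $0=m_1<m_2<\cdots$ and insert new levels between $U_{m_j}$ and $U_{m_{j+1}}$.

Suppose that $m=m_j$ has been chosen. Apply Lemma~\ref{lem:subdiv}, with $\eps=1/j$, to the complex of faces of $\Delta(U_m)$. Let $W_0=U_m,W_1,\dots,W_s$ be the vertex sets of the resulting subdivisions, and let $b_i:\Delta(U_m)\to\Delta(W_i)$ be the barycentric coordinates. These maps are continuous, and $b_0$ is the identity. Since $b_i$ is affine on each simplex of the next subdivision,
\begin{equation}\label{eq:bary}
b_i(z)=\sum_{w\in W_{i+1}}b_{i+1}(z)(w)\,b_i(w).
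\end{equation}
For $0\le i\le s$ form the disjoint union
\[
V_{j,i}=\bigl(U_m\times\{1,\dots,j\}\bigr)\sqcup\bigl(W_i\times\{1,\dots,k_j\}\bigr).
\]
Define continuous maps $\varphi_{j,i}:K\to\Delta(V_{j,i})$, on the first and second part respectively, by
\[
\varphi_{j,i}(p)(u,t)=\frac{1-\chi_j(p)}{j}\,\pi_m(p)(u),\qquad
\varphi_{j,i}(p)(w,t)=\frac{\chi_j(p)}{k_j}\,b_i(\pi_m(p))(w).
\]
By Lemma~\ref{lem:korovkin} we can choose $m'=m_{j+1}>m$ so that
\begin{equation}\label{eq:approx}
\Bigl\|\sum_{u\in U_{m'}}\pi_{m'}(e)(u)\,\varphi_{j,i}(x_u)-\varphi_{j,i}(e)\Bigr\|_1<\frac1j\qquad(e\in E_j,\ 0\le i\le s).
\end{equation}

We now define affine maps
\[
\Delta(U_m)\leftarrow\Delta(V_{j,0})\leftarrow\cdots\leftarrow\Delta(V_{j,s})\leftarrow\Delta(U_{m'})
\]
by their values at the vertices.
\begin{itemize}
\item The leftmost map forgets the index $t$. It carries $\varphi_{j,0}(p)$ to $\pi_m(p)$.
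\item The map from level $V_{j,i+1}$ to level $V_{j,i}$ fixes the vertices of the first part. It sends a vertex $(w,t)$ of the second part to the vector $b_i(w)$ placed on $W_i\times\{t\}$. By \eqref{eq:bary}, it carries $\varphi_{j,i+1}(p)$ to $\varphi_{j,i}(p)$.
\item The rightmost map sends $u\in U_{m'}$ to $\varphi_{j,s}(x_u)$.
\end{itemize}
The composition sends $u\in U_{m'}$ to $\pi_m(x_u)$. So it is exactly the map $\Delta(U_{m'})\to\Delta(U_m)$ of the original diagram.

Join these chains for $j=1,2,\dots$, and then delete the levels $U_{m_j}$ by composing the adjacent maps. We obtain a diagram with levels $V_{j,i}$ whose limit is still $K$. The coordinate $e_{j,i}$ of a point $e$ at level $V_{j,i}$ is the sum in \eqref{eq:approx}. Every extreme point $e$ lies in $E_j$ for all large $j$, and then
\begin{equation}\label{eq:coord}
\|e_{j,i}-\varphi_{j,i}(e)\|_1<\tfrac1j\qquad\text{for all }i.
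\end{equation}
Let $X$ and $p\mapsto\mu_p$ be given by Theorem~\ref{thm:subshift} for this diagram. Fix $e\in\ex K$ and $k\in\Nat$.

Suppose that $r(e)\le k$. There are infinitely many $j$ with $k_j=k$ and $\chi_j(e)=1$. For each of them, Lemma~\ref{lem:subdiv} gives $i$ and $w\in W_i$ with $b_i(\pi_{m_j}(e))(w)\ge1-1/j$. By \eqref{eq:coord}, for large such $j$ the $k$-element set $\{w\}\times\{1,\dots,k\}$ has $e_{j,i}$-mass at least $1-2/j$. Theorem~\ref{thm:subshift}(i) gives $\rank(\mu_e)\le k$.

Suppose that $r(e)>k$. For all large $j$, either $\chi_j(e)=0$ or $k_j\ge k+1$. So every entry of $\varphi_{j,i}(e)$ is at most $\max\{\frac1j,\frac1{k+1}\}$. By \eqref{eq:coord}, the upper limit of the largest entries of $e_{j,i}$ is at most $\frac1{k+1}$. Theorem~\ref{thm:subshift}(ii) gives $\rank(\mu_e)>k$.

Thus $\rank(\mu_e)=r(e)$ on $\ex K$. Both functions are additive, so they agree on $K$.
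\end{proof}

If one asks only about the topology of the set of ergodic measures of finite rank, the answer is complete with no compactness assumption.

\begin{cor}\label{cor:polish}
Let $Y$ be a separable metrizable space and $r:Y\to\Nat$. The following are equivalent:
\begin{enumerate}
\item[(1)] $Y$ is homeomorphic to the set of ergodic measures of finite rank of some system, by a map that carries $r$ to rank;
\item[(2)] every set $\{r\le k\}$ is completely metrizable.
\end{enumerate}
The system in (1) can be taken to be a minimal subshift.
\end{cor}

\begin{proof}
The ergodic measures of rank at most $k$ form a $G_\delta$ subset of $\CM_T(X)$, so (1) implies (2). Conversely, embed $Y$ in the Hilbert cube $H$ and put $r=\infty$ on $H\setminus Y$. Completely metrizable subspaces of $H$ are of type $G_\delta$, so $r$ is of class LU on $H$. Apply Theorem~\ref{thm:main} to the simplex of Borel probability measures on $H$.
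\end{proof}

\section{Open Questions}

The rank functions on a simplex are now known when its extreme points form a $\sigma$-compact set. Beyond that case, Theorems~\ref{thm:gap} and~\ref{thm:poulsen} give necessary conditions that we do not claim to be sufficient. We single out three questions.
\begin{enumerate}
\item Which simplices occur in a system all of whose ergodic measures have rank one? Those with a $\sigma$-compact set of extreme points do, and the Poulsen simplex does not.
\item Which functions on the Poulsen simplex are rank functions?
\item Given an LU function $r:Y\to\Nbar$ on a nonempty Polish space, is there a system whose set of \emph{all} ergodic measures is homeomorphic to $Y$, with rank equal to $r$?
\end{enumerate}

\end{document}
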